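\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{claim}{\it Claim}
\newtheorem{remark}[thm]{\it Remark}
\newtheorem{example}[thm]{\it Example}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} \ }
\def\qed{\hfill $\square$}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\crm}{cr}
\DeclareMathOperator{\vol}{vol}

\title{Kac--Moody Weyl groups as the full groups of\\
Cremona isometries of rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary generalized Cartan matrix of size $n$, symmetrizable or not,
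we construct a family of smooth projective rational varieties on which the
Weyl group acts by subtraction-free pseudo isomorphisms.
Conversely, every pseudo isomorphism between generic members comes from the
Weyl group, up to a rescaling of the coordinates.
The dimension is $n+1$ over $\CC$. If the Dynkin diagram has no isolated
vertex, it can be lowered to $n$ over the field of root variables, and this
bound is optimal for every $n\geq 2$.
The associated $\tau$-functions are Laurent polynomials with positive
integer coefficients.
\end{abstract}

\section{Introduction}

This paper is concerned with three questions. Which Weyl groups act on a
family of rational varieties by {\it pseudo isomorphisms}, that is, by
birational maps which are isomorphisms in codimension one? Can the Weyl group
account for all such maps? How large must the dimension be?

The classical examples are the blow-ups of a projective space at points, which
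carry the Weyl groups of type $T_{2,q,r}$ \cite{cob,do}.
Mukai \cite{muk} obtained all the T-shaped diagrams from products of
projective spaces. For rational surfaces with an anti-canonical divisor,
Looijenga \cite{loo} and Sakai \cite{s} described, in the cases they treat,
the whole group of Cremona isometries in terms of a Weyl group. This underlies
the geometric theory of the Painlev\'e equations.
Tsuda and Takenawa \cite[Theorem~2.2]{tt} blew up $(\PP^1)^N$ along
subvarieties of codimension three and realized the simply-laced diagrams
$T^{\boldsymbol k}_{\boldsymbol \ell}$, which consist of a cycle with two legs
at each vertex. Their action is {\it tropical}, i.e., subtraction-free, and
comes with $\tau$-functions. It need not exhaust the symmetries of the family:
in type $A_{N-1}^{(1)}$ they found an additional $W(A_1^{(1)})$.

Tropical actions on fields of rational functions are known for many more
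diagrams. The formula used below goes back to Kajiwara, Noumi and Yamada
\cite{kny}; see Hasegawa \cite{has} for the non-simply-laced relations.
Inoue, Ishibashi and Oya \cite{iio} realized the Weyl group of any
symmetrizable Kac--Moody algebra by cluster transformations, and Masuda, Okubo
and Tsuda \cite{mot} recovered the action of \cite{tt} by mutations.
Gross, Hacking and Keel \cite{ghk} interpreted mutations as isomorphisms in
codimension one between blow-ups of non-complete toric varieties.
Among projective varieties, we also mention the Calabi--Yau manifolds of Cantat
and Oguiso \cite{co}, whose birational automorphism groups are the universal
Coxeter groups, and the reflection groups attached to threefolds by Lutz
\cite{lutz}.

Here we extend the theorem of Tsuda and Takenawa to every generalized Cartan
matrix, prove its converse for the varieties so obtained, and determine the
dimension which is needed in general. Let $n$ be the size of the matrix and $W$
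its Weyl group.
In \S~\ref{sect:var} we combine the formula of \cite{kny} with blow-ups of the
kind used in \cite{ghk}. This gives smooth projective rational varieties on
which $W$ acts by tropical pseudo isomorphisms, inducing the reflections of the
N\'eron--Severi lattice (Theorem~\ref{thm:rep}).
The main result is that, for a suitable choice of the toric boundary,
{\it every} pseudo isomorphism between generic members is an element of $W$
followed by a rescaling of the coordinates (Theorem~\ref{thm:full}).
The dimension is $n+1$ over $\CC$; for a diagram without isolated vertices
it is $n$ over the field of root variables, and also over $\CC$ in the
simply-laced case (Corollary~\ref{cor:main}).
In \S~\ref{sect:tau} the $\tau$-functions of \cite{tt} are carried over to this
setting and shown to have positive coefficients, without assuming
symmetrizability (Theorems~\ref{thm:tau} and \ref{thm:pos}).
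In \S~\ref{sect:dim} we exhibit, for each $n\geq 2$, a matrix of size $n$ which
cannot be realized on any smooth projective varieties of dimension less than
$n$ (Theorem~\ref{thm:dim}).
The optimality refers to the worst matrix of a given size. For particular
diagrams, such as $T^{\boldsymbol k}_{\boldsymbol \ell}$ with long legs, the
known varieties have smaller dimension than ours.

\section{Weyl group actions on blown-up toric varieties}
\label{sect:var}

Let $C=(c_{ij})_{1\leq i,j\leq n}$ be a generalized Cartan matrix. Thus
$c_{ii}=2$, the other entries are nonpositive integers, and $c_{ij}=0$ implies
$c_{ji}=0$. Its Weyl group $W$ is generated by $s_1,\ldots,s_n$, with the
relations $s_i^2=1$ and $(s_is_j)^h=1$, where $h=2,3,4,6$ for
$c_{ij}c_{ji}=0,1,2,3$ respectively. It acts faithfully on the root lattice
\cite[Chapter~3]{kac}. We write $[b]_+=\max(b,0)$.

\subsection{The variety and its root system}

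Choose integers $b_{ij}$ such that
\[
b_{ii}=0,\qquad |b_{ij}|=-c_{ij},\quad b_{ij}b_{ji}\leq 0\quad (i\neq j).
\]
Let $T$ be a split torus over a field $\K\supset\CC$, with coordinates
$x=(x_1,\ldots,x_N)$, where $N\geq n$. Denote by $e_1,\ldots,e_N$ the standard
basis of $\Z^N$. We fix nonconstant monomials
\[
f_j=x^{m_j},\qquad m_j\in\Z^N\setminus\{0\},\qquad
m_j\cdot e_i=b_{ij}\quad (1\leq i,j\leq n).
\]
In particular $N\geq2$. Three choices will be used:
\begin{itemize}
\item[(A)] $N=n$ and $f_j=\prod_i x_i^{b_{ij}}$, when the Dynkin diagram has no
isolated vertex;
\item[(B)] $N=n+1$ and $f_j=x_{n+1}\prod_i x_i^{b_{ij}}$;
\item[(C)] $N=2n$ and $f_j=x_{n+j}\prod_i x_i^{b_{ij}}$.
\end{itemize}

The group $W$ acts on the multiplicative root variables $a=(a_1,\ldots,a_n)$ by
\begin{equation}\label{eq:a}
s_i(a_j)=a_ja_i^{-c_{ij}}.
\end{equation}
Call $a\in(\K^\times)^n$ {\it generic} if the $a_j$ are multiplicatively
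independent and all the Laurent polynomials $f_j+w(a_j)^{\pm1}$ $(w\in W)$ are
irreducible over $\K$. This property passes to
$w(a)=(w(a_1),\ldots,w(a_n))$.
The irreducibility is automatic if every $m_j$ is primitive, as in (B) and
(C). By Gauss's lemma it also holds, for any $m_j$, if the $a_j$ are
indeterminates and $\K=\CC(a)$.
From now on parameters are generic, and all maps and divisors are defined
over $\K$.

Let $\Sigma$ be a complete fan in $\R^N$ and $R$ the set of primitive
generators of its rays. We assume:
\begin{itemize}
\item[(F1)] $\Sigma$ is smooth and projective, $R$ contains
$\pm e_1,\ldots,\pm e_N$, and no $m_j$ takes both positive and negative values
on a cone of $\Sigma$.
\end{itemize}
Such fans exist by Lemma~\ref{lem:fan} below.
Let $V\supset T$ be the toric variety of $\Sigma$, with boundary divisors
$V_\rho$ $(\rho\in R)$. By (F1), each $f_j$ is a morphism $V\to\PP^1$.

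The $V_\rho$ and the $2n$ fibres $\{f_j=-a_j^{\pm1}\}$ form a divisor with
simple normal crossings. Indeed, consider the fibres through a given
geometric point. Each index $j$ occurs at most once, and the corresponding
$f_j$ are characters of the torus orbit of that point. Their exponents are
linearly independent, since a linear relation would give a multiplicative
relation among the $a_j$. Hence their differentials along the orbit are
independent. It follows that
\[
Z_j^{\pm}=V_{\pm e_j}\cap\{f_j=-a_j^{\pm1}\}\qquad (1\leq j\leq n)
\]
are smooth, mutually transversal subvarieties of codimension two. They are
irreducible over $\K$, because $f_j$ does not involve $x_j$.
Let $X_a\to V$ be the blow-up along all of them; by transversality the order
does not matter. Then $X_a$ is a smooth projective rational variety of
dimension $N$.

Write $E_j^\pm$ for the exceptional divisors, $D_\rho$ for the strict transform
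of $V_\rho$, and $F_j^\pm$ for that of $\{f_j=-a_j^{\pm1}\}$.
The complement of $T$ in $X_a$ is the union of the $D_\rho$ and the $E_j^\pm$,
and
\begin{equation}\label{eq:div}
\dv(x^m)=\sum_{\rho\in R}(m\cdot\rho)D_\rho
+\sum_{i=1}^n(m\cdot e_i)(E_i^+-E_i^-)\qquad(m\in\Z^N).
\end{equation}
Therefore the N\'eron--Severi lattice $L={\rm Pic}(X_a)$ is generated by the
$D_\rho$ and $E_j^\pm$, with the relations (\ref{eq:div}). We use this
presentation to identify the lattices for different $a$. For $\K=\CC$ we have
$L=H^2(X_a,\Z)$ and $L^*=H_2(X_a,\Z)$.
The form $\bigwedge_k dx_k/x_k$ has simple poles along the $D_\rho$ and order
zero along the $E_j^\pm$. So $D=\sum_\rho D_\rho$ is an anti-canonical divisor.

Let $H_j=E_j^++F_j^+=E_j^-+F_j^-\in L$ be the class of a fibre of $f_j$.
Define the roots $\alpha_j\in L$ and the coroots $\check\alpha_i\in L^*$ by
\[
\alpha_j=H_j-E_j^+-E_j^-,\qquad
\langle D_\rho,\check\alpha_i\rangle=0,\qquad
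\langle E_j^\pm,\check\alpha_i\rangle=\delta_{ij}.
\]
The coroots are well defined by (\ref{eq:div}). The roots are linearly
independent, since the $H_j$ are pulled back from $V$. Representing $H_j$ by the
divisor of zeros of $f_j$, we find
$\langle H_j,\check\alpha_i\rangle=|b_{ij}|$, whence
$\langle\alpha_j,\check\alpha_i\rangle=-c_{ij}$.
Thus the reflections
\begin{equation}\label{eq:refl}
s_i(\Lambda)=\Lambda+\langle\Lambda,\check\alpha_i\rangle\alpha_i
\qquad(\Lambda\in L)
\end{equation}
define a faithful action of $W$ on $L$, which fixes each class $D_\rho$.

\subsection{Realization by pseudo isomorphisms}

\begin{thm}\label{thm:rep}
The subtraction-free transformations
\begin{equation}\label{eq:x}
s_i(x_i)=x_i\,\frac{1+a_if_i}{a_i+f_i},\qquad s_i(x_k)=x_k\quad(k\neq i),
\end{equation}
together with {\rm(\ref{eq:a})}, satisfy the relations of $W$.
For each $w\in W$, the map $x\mapsto w(x)$ is a pseudo isomorphism
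$\crm(w):X_a\dashrightarrow X_{w(a)}$, and its pullback on $L$ is the action of
$w$ given by {\rm(\ref{eq:refl})}.
\end{thm}

On the $f$-variables, (\ref{eq:x}) induces the formula of \cite{kny}. The
passage to $x$-variables is modelled on \cite[\S3.1]{tt}.
\medskip

\pf
Put $a'=s_i(a)$, $u=a_i+f_i$, $v=1+a_if_i$ and $g=v/u$.
The function $g$ is regular and invertible on
$V^\circ=V\setminus\{f_i=-a_i^{\pm1}\}$.
The map (\ref{eq:x}) moves a point $p$ by the element $g(p)$ of the
one-parameter subgroup $e_i$, and this subgroup preserves $f_i$. So it is an
automorphism of $V^\circ$ preserving every torus orbit.

Let $j\neq i$. If $b_{ji}>0$, then $g=1/a_i$ on $V_{e_j}$ and $b_{ij}=c_{ij}$.
If $b_{ji}<0$, then $g=a_i$ on $V_{e_j}$ and $b_{ij}=-c_{ij}$.
On $V_{-e_j}$ the value of $g$ is inverted. In all cases, including
$b_{ji}=0$, we get
\[
s_i(f_j)=f_jg^{b_{ij}}=f_j\,(a_j'/a_j)^{\pm1}\quad\text{on }V_{\pm e_j}.
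\]
Hence, inside $V^\circ$, the centres for $a$ are carried to those for $a'$.
Thus $s_i$ is an isomorphism between the complements of the four divisors
$E_i^\pm$, $F_i^\pm$ in $X_a$ and in $X_{a'}$, and it preserves the labels
$D_\rho$ and $E_j^\pm$ $(j\neq i)$.

For these four divisors, consider the open set $\PP^1\times T'\subset V$, where
$x_i$ is the coordinate on $\PP^1$ and $T'$ is the torus of the other
coordinates. It meets no centre other than $Z_i^\pm$. The functions $u,v$ on
$T'$ have no common zero, and the closure of the graph of $s_i$ is
\[
\Gamma=\{x_i'u=x_iv\}\subset\PP^1\times\PP^1\times T'.
\]
Forgetting $x_i'$ presents $\Gamma$ as the blow-up along $\{x_i=u=0\}$ and
$\{1/x_i=v=0\}$, which are the centres $Z_i^\pm$ for $a$.
Forgetting $x_i$ presents it as the blow-up along $\{x_i'=v=0\}$ and
$\{1/x_i'=u=0\}$, which are the centres $Z_i^\pm$ for $a'$.
So $\Gamma$ is a common open subset of $X_a$ and $X_{a'}$ meeting the four
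divisors on both sides. Therefore $s_i$ is a pseudo isomorphism, and
\begin{equation}\label{eq:EF}
s_i^*E_i^\pm=F_i^\mp .
\end{equation}
The class of $F_i^\mp$ is $H_i-E_i^\mp=E_i^\pm+\alpha_i$, which proves
(\ref{eq:refl}) for the pullback.

By composition, $\crm(w)$ is defined for each word $w$ in the generators, and
its pullback is $w$. Suppose that the word represents $1\in W$. Then $\crm(w)$
maps $X_a$ to itself and preserves each $D_\rho$. It also preserves each
$E_j^\pm$, since an exceptional divisor is the only effective divisor in its
class. By (\ref{eq:div}), $w(x_k)/x_k$ has no zeros or poles, so it is a
constant. This constant is $1$, because every $s_i$ fixes the point
$x=(1,\ldots,1)$.
\qed

\subsection{The full group of Cremona isometries}

By a {\it Cremona isometry} we mean an automorphism of $L$ induced by a pseudo
isomorphism $X_a\dashrightarrow X_{a'}$, for some generic $a$ and $a'$.
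The map is not required to respect the torus or the boundary.
Consider the following further conditions on the fan.
\begin{itemize}
\item[(F2)] $\sum_{\rho\in R}\rho=0$.
\item[(F3)] For each $m\in\Z^N\setminus\{0\}$ there is $\rho\in R$ with
$m\cdot\rho\leq-2$.
\item[(F4)] The identity is the only element of $GL_N(\Z)$ which preserves both
$R$ and $\{\pm e_1,\ldots,\pm e_n\}$.
\end{itemize}

\begin{lemma}\label{lem:fan}
There is a fan satisfying {\rm(F1)}. If $N\leq n+1$, there is one satisfying
{\rm(F1)--(F4)}.
\end{lemma}

\pf
Start from the fan cut out by the coordinate hyperplanes and the hyperplanes
$m_j^\perp$. It is symmetric under $-1$, and it is projective, being the normal
fan of a zonotope. Take the star subdivisions at $\pm p$ and $\pm\nu$, where
\[
p=e_1+2e_2+\cdots+ne_n,\qquad \nu=(2,5,5^2,\ldots,5^{N-1}).
\]
Then apply the usual desingularization by star subdivisions, which preserves
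projectivity \cite[\S11.1]{cls}. No cone contains two opposite nonzero vectors,
so the subdivisions can be performed in opposite pairs. We obtain a symmetric
fan satisfying (F1). It satisfies (F3) too: use $\pm e_k$ if
$|m\cdot e_k|\geq2$ for some $k$, and $\pm\nu$ otherwise.

Now let $N\leq n+1$. Choose $q\in R$ such that $p,q$ generate a two-dimensional
cone of this fan and $e_1,\ldots,e_n,q$ span $\R^N$. Subdivide successively at
$\pm(q+rp)$ for $r=1,\ldots,8$. Put $\sigma_r=2q+(2r+1)p$, and subdivide
finally at the six vectors
\[
\sigma_0,\ \sigma_2,\ \sigma_7,\ -\sigma_1,\ -\sigma_3,\ -\sigma_5.
\]
Each new vector is the sum of the generators of a two-dimensional cone, so
smoothness is kept, and so are (F1) and (F3). The last six vectors are the only
elements of $R$ whose negatives are not in $R$. Their sum is zero, which gives
(F2).

Let $\gamma$ preserve the two sets in (F4). It preserves the six vectors, and
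hence the set $\{\pm\sigma_r\mid r\in J\}$, where $J=\{0,1,2,3,5,7\}$.
The lines $\pm(2q+\R p)$ are the only ones containing six points of this set,
and $J$ has no nontrivial affine symmetry. So either $\gamma$ or $-\gamma$ fixes
all the $\sigma_r$. The second case is excluded by $-\sigma_0\notin R$.
Thus $\gamma$ fixes $p$ and $q$. A signed permutation of $e_1,\ldots,e_n$ which
fixes $p$ is trivial, and therefore $\gamma=1$.
\qed

\begin{thm}\label{thm:full}
Assume {\rm(F1)--(F4)}. Every pseudo isomorphism
$\varphi:X_a\dashrightarrow X_{a'}$ can be written uniquely as
\[
\varphi=t\circ\crm(w),\qquad w\in W,\quad t\in T(\K),
\]
where the translation by $t$ is an isomorphism $X_{w(a)}\to X_{a'}$ acting
trivially on $L$. Moreover $f_j(t)=\pm1$ and $a_j'=f_j(t)\,w(a_j)$.
In particular, the Cremona isometries are exactly the elements of $W$.
\end{thm}

The proof is a reduction of degree in the manner of Noether. Condition (F2)
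supplies a degree which is insensitive to permutations of the boundary
components.
\medskip

\pf
A rational function $\Phi$ with $\dv\Phi+D\geq0$ is a Laurent polynomial whose
exponents satisfy $m\cdot\rho\geq-1$ for all $\rho\in R$. By (F3) it is
constant. Hence $D$ is the only effective anti-canonical divisor, and every
pseudo isomorphism between members of the family permutes the $D_\rho$.

By (F2) and (\ref{eq:div}), there is a linear form $\ell:L\to\Z$ such that
\[
\ell(D_\rho)=1\quad(\rho\in R),\qquad \ell(E_j^\pm)=0\quad(1\leq j\leq n).
\]

\begin{claim}\rm
We have $\ell(P)>0$ for every prime divisor $P$ other than the $E_j^\pm$.
\end{claim}

We may assume that $P$ meets $T$. Let $\Phi$ be an irreducible Laurent
polynomial defining $P\cap T$, let $S$ be its set of exponents, and fix
$m'\in S$. The order of $\Phi$ along $D_\rho$ is $\min_{m\in S}m\cdot\rho$. From
$\ell(\dv\Phi)=0$ and (F2) we get
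\[
\ell(P)=\sum_{\rho\in R}\Bigl(m'\cdot\rho-\min_{m\in S}m\cdot\rho\Bigr).
\]
All terms are nonnegative. Since $S$ has at least two elements, the term for
some $\rho=\pm e_k$ is positive. This proves the claim.
In particular $\ell(\alpha_i)=\ell(F_i^+)>0$.

Put $E=\sum_j(E_j^++E_j^-)$. For each $w\in W$, the class $w^{-1}(\varphi^*E)$
is effective on $X_{w(a)}$, so $\ell$ takes a nonnegative integer value on it.
Choose $w$ for which this value is least, and set
\[
\psi=\varphi\circ\crm(w)^{-1}:X_{w(a)}\dashrightarrow X_{a'},\qquad G=\psi^*E.
\]
By minimality,
$0\leq\ell(s_iG)-\ell(G)=\langle G,\check\alpha_i\rangle\,\ell(\alpha_i)$.
Hence $\langle G,\check\alpha_i\rangle\geq0$ for all $i$.

Let $L'\subset L$ be spanned by the differences $D_\rho-D_{\rho'}$. By (F2) and
(\ref{eq:div}), it contains each $E_i^+-E_i^-$. Checking on generators, we
obtain
\[
\Lambda\equiv\ell(\Lambda)D_{e_1}
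+\sum_{i=1}^n\langle\Lambda,\check\alpha_i\rangle E_i^+\pmod{L'}
\qquad(\Lambda\in L).
\]
The form $\ell\circ\psi_*$ takes the value $1$ on each $D_\rho$, so it vanishes
on $L'$. Applying it to this congruence with $\Lambda=G$ gives
\[
0=\ell(E)=\ell(G)+\sum_{i=1}^n
\langle G,\check\alpha_i\rangle\,\ell(\psi_*E_i^+).
\]
Every term on the right is nonnegative. Thus $\ell(G)=0$, and by the claim
$\psi$ permutes the $E_j^\pm$.

Now $\psi$ permutes the components of the complement of $T$, so $\psi^*$
preserves the group of units of $\K[x^{\pm1}]$. Hence $\psi$ is a monomial map
$\gamma\in GL_N(\Z)$ followed by a translation $t$. The orders of the monomials
along $D_\rho$ and $E_j^\pm$ are given by the vectors $\rho$ and $\pm e_j$. So
$\gamma$ preserves the two sets in (F4), and $\gamma=1$. It follows that $t$
preserves each label $D_\rho$ and $E_j^\pm$. It therefore carries the centres
for $w(a)$ to those for $a'$, and it is an isomorphism. In formulae,
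$(a_j')^{\pm1}=f_j(t)\,w(a_j)^{\pm1}$, which gives the assertions on $f_j(t)$.
Finally, $w$ is determined by $\varphi^*$, since $W$ acts faithfully on $L$.
\qed
\medskip

Taking the choices (B) and (A), we arrive at the following.

\begin{cor}\label{cor:main}
Let $C$ be a generalized Cartan matrix of size $n$. In each of the cases below
there is a family of smooth projective rational $N$-folds over $\K$ on which $W$
acts by tropical pseudo isomorphisms, and whose group of Cremona isometries is
exactly $W$, acting by {\rm(\ref{eq:refl})}:
\begin{itemize}
\item[\rm(i)] $N=n+1$ and $\K=\CC$, for every $C$;
\item[\rm(ii)] $N=n$ and $\K=\CC(a)$, if the diagram has no isolated vertex;
\item[\rm(iii)] $N=n$ and $\K=\CC$, if the off-diagonal entries of each column
of $C$ have greatest common divisor $1$.
\end{itemize}
\end{cor}

Case (iii) covers all simply-laced diagrams without isolated vertices.
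In case (ii), if some $m_j$ is not primitive, then $E_j^\pm$ splits over the
algebraic closure of $\K$, and $L$ is a proper sublattice of the geometric
N\'eron--Severi lattice.

\section{$\tau$-Functions and their positivity}
\label{sect:tau}

In this section we use the choice (C) over $\K=\CC(a^{1/2})$, where the $a_j$
are indeterminates, with any fan satisfying (F1). The formulae for (A) and (B)
follow by specializing $x_{n+1},\ldots,x_{2n}$.

\subsection{$\tau$-Functions as defining polynomials}

Introduce variables $\tau_j^\pm$ and $y_j^\pm$ $(1\leq j\leq n)$, and put
\[
x_j=\frac{\tau_j^+}{\tau_j^-},\quad x_{n+j}=\frac{y_j^+}{y_j^-},\quad
\zeta_j^\pm=y_j^\pm\prod_{i=1}^n
(\tau_i^+)^{[\pm b_{ij}]_+}(\tau_i^-)^{[\mp b_{ij}]_+},\quad
\kappa_j=\frac{\zeta_j^-}{\tau_j^+\tau_j^-}.
\]
Then $f_j=\zeta_j^+/\zeta_j^-$. Following \cite[Theorem~3.1]{tt}, we let $s_i$
act by (\ref{eq:a}) and
\begin{equation}\label{eq:tau}
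s_i(\tau_i^\pm)
=\frac{a_i^{\pm1/2}\zeta_i^++a_i^{\mp1/2}\zeta_i^-}{\tau_i^\mp}
=\tau_i^\pm\kappa_i\bigl(a_i^{\pm1/2}f_i+a_i^{\mp1/2}\bigr),
\end{equation}
fixing the other $\tau$-variables and all the $y_j^\pm$. This is an involution,
and it induces (\ref{eq:x}).

\begin{thm}\label{thm:tau}
The transformations {\rm(\ref{eq:tau})} satisfy the relations of $W$.
If $w(E_j^\pm)=E_j^\pm+\sum_id_i\alpha_i$ in $L$, then
\begin{equation}\label{eq:Phi}
w(\tau_j^\pm)=\tau_j^\pm\,\Phi^\pm_{w,j}(f)\prod_{i=1}^n\kappa_i^{d_i},
\end{equation}
where $\Phi^\pm_{w,j}\in\K[f_1,\ldots,f_n]$ has degree $d_i$ in $f_i$.
This polynomial defines the divisor $\crm(w)^*E_j^\pm$ on $T$, and it is
irreducible unless it is constant.
\end{thm}

\pf
At first let $w=s_{i_1}\cdots s_{i_r}$ be a word. Write
$[c]=c^{1/2}+c^{-1/2}$. For a Laurent monomial $\mu$ in $\tau$ and $y$, let
$\langle\mu,\check\alpha_i\rangle$ be the sum of the exponents of $\tau_i^+$ and
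$\tau_i^-$. With this convention, $\tau_j^\pm$ and $\kappa_j$ pair with the
coroots as $E_j^\pm$ and $\alpha_j$ do. By (\ref{eq:tau}),
\[
s_i(\mu)=\mu\,\bigl([a_i]\kappa_i\bigr)^{\langle\mu,\check\alpha_i\rangle}h(f),
\qquad h\in\K(f),\quad h(1,\ldots,1)=1.
\]
Each $s_i$ preserves $\K(f)$ and fixes the point $f=(1,\ldots,1)$. By induction,
(\ref{eq:Phi}) holds with a rational function $\Phi=\Phi^\pm_{w,j}$ satisfying
\begin{equation}\label{eq:norm}
\Phi(1,\ldots,1)=\prod_{k=1}^r[a^{\beta_k}]^{\,p_k},\qquad
p_k=\langle s_{i_{k+1}}\cdots s_{i_r}(E_j^\pm),\check\alpha_{i_k}\rangle
=-\langle w(E_j^\pm),\check\beta_k\rangle.
\end{equation}
Here $\beta_k$, $\check\beta_k$ and $a^{\beta_k}$ are the images of
$\alpha_{i_k}$, $\check\alpha_{i_k}$ and $a_{i_k}$ under
$s_{i_1}\cdots s_{i_{k-1}}$.

Let $U\subset X_a$ be the complement of those $D_\rho$ with
$\rho\neq\pm e_{n+1},\ldots,\pm e_{2n}$. By (\ref{eq:div}), the divisor map of
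$U$ extends to the group generated by $\K(x)^\times$ and the variables $\tau,y$
if we set
\[
\dv\tau_j^\pm=E_j^\pm,\qquad \dv y_j^\pm=D_{\pm e_{n+j}}.
\]
Then $\dv\zeta_i^-$ is the polar divisor of $f_i$ on $U$. So
$\dv s_i(\tau_i^\pm)=F_i^\mp$, which is $s_i^*E_i^\pm$ by (\ref{eq:EF}).
Thus the extended divisor map commutes with pullback by each $s_i$, and
\[
\dv w(\tau_j^\pm)=\crm(w)^*E_j^\pm .
\]
The right-hand side is a prime divisor different from the $D_\rho$. Restricting
to $T$, which has coordinates $x_1,\ldots,x_n,f_1,\ldots,f_n$, we see that
$\Phi$ is a Laurent polynomial defining this divisor with multiplicity one.
The orders along $D_{e_{n+i}}$ and $D_{-e_{n+i}}$ show that $\Phi$ has order $0$
at $f_i=0$ and a pole of order $d_i$ at $f_i=\infty$. This proves the assertions
on $\Phi$.

Finally let $w$ be a defining relation $(s_is_l)^h$. Then all $d_i$ vanish, so
$\Phi$ is a constant. The $\beta_k$ run once through the $2h$ roots of a finite
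root system of rank two. Opposite roots give mutually inverse factors in
(\ref{eq:norm}), and hence $\Phi=1$.
\qed

\subsection{Positivity of the coefficients}

\begin{thm}\label{thm:pos}
For every generalized Cartan matrix, $\Phi^\pm_{w,j}$ belongs to
$\Z_{\geq0}[a^{\pm1/2}][f]$. It is a sum of $2^{d_1+\cdots+d_n}$ monomials,
counted with multiplicity.
\end{thm}

We use two facts on cluster algebras with a skew-symmetric exchange matrix
$(B_{kl})$. Recall that the mutation at $k$ replaces the coefficient $Y_k$ by
$1/Y_k$, and $Y_l$ by $Y_lY_k^{[B_{kl}]_+}(1+Y_k)^{-B_{kl}}$ for $l\neq k$.
First, the $F$-polynomials, which equal $1$ at the initial seed, change under
this mutation by
\begin{equation}\label{eq:F}
F_kF_k'=(\text{a monomial in the initial $Y$'s})\cdot
(1+Y_k)\prod_lF_l^{[-B_{lk}]_+};
\end{equation}
see \cite[Propositions~3.13 and 5.1]{fz}. Second, they are polynomials in the
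initial $Y$'s with nonnegative integer coefficients, by the theorem of Lee and
Schiffler \cite{ls}. Our expression of a reflection by mutations is the case of
a cycle of length two in \cite{iio,mot}.
\medskip

\noindent{\it Proof of Theorem~\ref{thm:pos}.} \
Suppose first that $C$ is symmetric. On the index set
$\{1,\ldots,n\}\times\{\pm1\}$ put
\[
B_{(i,\epsilon),(j,\eta)}=\epsilon\eta\,b_{ij},\qquad Y_j^\pm=f_j^{\pm1}/a_j.
\]
Mutate at $(i,+)$ and $(i,-)$, which are not adjacent, and then interchange
these two labels. The changes made by the two mutations to an entry not
involving $(i,\pm)$ cancel. The other entries change sign, and the interchange
restores them. So $B$ is unchanged. With $g=(1+a_if_i)/(a_i+f_i)$ we have
\[
s_i(Y_i^\pm)=\frac1{Y_i^\mp},\qquad
\frac{Y_i^\pm(1+Y_i^\mp)}{1+Y_i^\pm}=\frac{g^{\pm1}}{a_i},\qquad
s_i(Y_j^\pm)=Y_j^\pm g^{\pm b_{ij}}a_i^{-|b_{ij}|}\quad(j\neq i).
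\]
Hence this operation acts on the $Y$'s as $s_i$. On the other hand,
(\ref{eq:tau}) reads
\[
\tau_i^\pm\,s_i(\tau_i^\mp)=a_i^{1/2}y_i^\mp\,(1+Y_i^\pm)
\prod_{(l,\epsilon)}(\tau_l^\epsilon)^{[-B_{(l,\epsilon),(i,\pm)}]_+}.
\]
Apply $w$ to this equation and compare with (\ref{eq:F}). By induction on the
length of $w$, each $w(\tau_j^\pm)$ is the product of an $F$-polynomial in the
$Y$'s and a Laurent monomial in $a^{1/2},y,\tau$ with coefficient $1$. So it is
a Laurent polynomial with nonnegative integer coefficients.

For general $C$ we unfold the diagram. Since $b_{ik}\neq0$ is equivalent to
$b_{ki}\neq0$, we can grow, from a vertex $o$ of colour $j$, a locally finite
tree with a colouring $\pi$ such that each vertex of colour $k$ has exactly
$|b_{ik}|$ neighbours of colour $i$. Put $b_{pq}={\rm sgn}\,b_{\pi(p)\pi(q)}$
for adjacent vertices $p,q$, and $b_{pq}=0$ otherwise. This matrix is
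skew-symmetric. Define variables $a_p,y_p^\pm,\tau_p^\pm$ and transformations
$s_p$ for the tree by the same formulae as before.

Vertices of one colour are not adjacent, so the corresponding $s_p$ commute,
and each variable is moved by only finitely many of them. Hence
$S_i=\prod_{\pi(p)=i}s_p$ is well defined. The substitution which replaces each
index $p$ by $\pi(p)$ is defined on all subtraction-free expressions. By the
count of neighbours, it sends $\zeta_p^\pm$ to $\zeta_{\pi(p)}^\pm$ and
intertwines $S_i$ with $s_i$. Thus, for $w=s_{i_1}\cdots s_{i_r}$, it sends
$S_{i_1}\cdots S_{i_r}(\tau_o^\pm)$ to $w(\tau_j^\pm)$. Only finitely many $s_p$
take part in the former expression. It is therefore a $\tau$-function of any
finite subtree containing these vertices and their neighbours, and it is
positive by the symmetric case.

So $w(\tau_j^\pm)$ has nonnegative integer coefficients. The same holds for
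$\Phi^\pm_{w,j}$, since the $f_i$ are independent monomials. The number of terms
is the value of (\ref{eq:norm}) at $a^{1/2}=(1,\ldots,1)$, and
$\sum_kp_k=\sum_id_i$.
\qed

\begin{example}\rm
If $b_{12}=k>0$, then $s_1s_2(E_2^+)=E_2^++k\alpha_1+\alpha_2$ and
\[
\Phi^+_{s_1s_2,2}
=(a_1^ka_2)^{1/2}f_2\bigl(a_1^{1/2}f_1+a_1^{-1/2}\bigr)^k
+(a_1^ka_2)^{-1/2}\bigl(a_1^{-1/2}f_1+a_1^{1/2}\bigr)^k .
\]
\end{example}

\begin{remark}\rm
We have $w(x_j)=x_j\Phi^+_{w,j}/\Phi^-_{w,j}$ without cancellation, and
$\sum_id_i\alpha_i=\omega_j-w(\omega_j)$, where $\omega_j$ is the fundamental
weight. If $C$ is affine and $w$ is the $k$-th power of a nonzero translation,
this is quadratic in $k$ \cite[\S6.5]{kac}. So the quadratic degree growth found
in \cite{tt} holds for all affine types, including the twisted ones.
\end{remark}

\section{Optimality of the dimension}
\label{sect:dim}

The lower bound requires neither rationality nor tropicality, so we formulate
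it for a wide class of families.

\begin{dfn}\rm
A {\it realization} of $C$ in dimension $N$ is a nonempty set ${\cal X}$ of
smooth projective geometrically connected $N$-folds over a field of
characteristic zero, whose groups of divisors modulo numerical equivalence are
identified with one lattice $L$, such that:
\begin{itemize}
\item[(R1)] all members have the same intersection form, and some nonempty
open convex cone in $L_\R$ is ample on all of them;
\item[(R2)] there are linearly independent $\alpha_j\in L$, and
$\check\alpha_i\in L^*$, with $\langle\alpha_j,\check\alpha_i\rangle=-c_{ij}$;
and for each $X\in{\cal X}$ and each $i$, the reflection (\ref{eq:refl}) is the
pullback by a pseudo isomorphism from $X$ to a member of ${\cal X}$.
\end{itemize}
\end{dfn}

Condition (R1) holds for fibres of a smooth projective family over a connected
base, when the classes in $L$ come from the total space. In each case of
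Corollary~\ref{cor:main}, $\{X_{w(a)}\mid w\in W\}$ is a realization if the
$a_j$ are the indeterminates, or complex numbers algebraically independent over
$\Q$. Indeed, its members are then conjugate under automorphisms of $\K$.

\begin{thm}\label{thm:dim}
Every realization of either of the following matrices of size $n$ has dimension
$N\geq n$:
\begin{itemize}
\item[\rm(i)] for $n\geq3$, the matrix whose only nonzero off-diagonal entries
are $c_{i,i+1}=-3^{n-1}$ and $c_{i+1,i}=-1$, where $i\in\Z/n\Z$;
\item[\rm(ii)] for even $n$, the direct sum of $n/2$ copies of
$\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$.
\end{itemize}
\end{thm}

Thus the dimension in Corollary~\ref{cor:main}~(ii) is optimal for every
$n\geq2$, and for even $n$ it remains so among symmetric matrices. The matrix in
(i) also falls under Corollary~\ref{cor:main}~(iii), so its least dimension over
$\CC$ is exactly $n$.
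\medskip

\pf
Since $L$ has rank at least two, $N\geq2$. Choose integral classes $A_k$ in the
cone of (R1) which form a basis of $L_\Q$. Put $H=\sum_kA_k$ and
$\deg w=w(H)\cdot H^{N-1}$.
By the Hodge index theorem, the numbers $w(A_k)\cdot A_l\cdot H^{N-2}$ are linear
coordinates of $w\in{\rm End}(L_\R)$. For $w\in W$ they are nonnegative, because
a multiple of $w(A_k)$ is effective, and their sum is $\deg w$. Hence $\deg$ is
the restriction to $W$ of a norm on ${\rm End}(L_\R)$.

(i) Take a pseudo isomorphism $X\dashrightarrow X'$ with pullback $w$, and a
resolution of its graph with projections $p$ and $q$ to $X$ and $X'$. The
positive integers $\delta_k=(q^*H)^k\cdot(p^*H)^{N-k}$ form a log-concave
sequence, by the Khovanskii--Teissier inequalities \cite[\S1.6]{laz}. Therefore
$\delta_1/\delta_N\leq(\delta_{N-1}/\delta_N)^{N-1}$. As $\delta_1=\deg w$ and
$\delta_{N-1}=\deg w^{-1}$, this gives $\deg w\leq(\deg w^{-1})^{N-1}$.
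Applying this to the powers of $w$, we obtain
\begin{equation}\label{eq:spec}
\lambda(w)\leq\lambda(w^{-1})^{N-1},
\end{equation}
where $\lambda$ denotes the spectral radius. It may be computed on the root
lattice $Q=\bigoplus_j\Z\alpha_j$, since $W$ acts trivially on $L/Q$.

Let $\pi$ be the automorphism $\alpha_j\mapsto\alpha_{j+1}$ of $Q$, and put
$\theta=s_1\pi$. Then $\theta^n=s_1s_2\cdots s_n$ on $Q$, so (\ref{eq:spec})
holds for $\theta$ as well. The matrix of $\theta$ is a companion matrix with
characteristic polynomial
\[
t^n+c_{12}t^{n-1}+\cdots+c_{1n}t+1=t^n-3^{n-1}t^{n-1}-t+1 .
\]
This is negative at $t=3^{n-1}$, so $\lambda(\theta)>3^{n-1}$.
It has no root with $|t|\leq3^{-n/(n-1)}$, because there
$|t|^n+3^{n-1}|t|^{n-1}+|t|<1$. So $\lambda(\theta^{-1})<3^{n/(n-1)}$.
Now (\ref{eq:spec}) yields $N-1>(n-1)^2/n>n-2$, that is, $N\geq n$.

(ii) For $\xi\in L_\R$ put $v(\xi)=\sup_{X\in{\cal X}}\vol_X(\xi)$, where $\vol$
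is the volume of a divisor class \cite[\S2.2]{laz}. Pseudo isomorphisms preserve
volumes, so $v$ is $W$-invariant. It does not decrease when a class in the cone
of (R1) is added. Comparing $\xi$ with a multiple of $H$, we get
$v(\xi)=O(\|\xi\|^N)$.

By \cite[Theorem~A and \S2]{bfj}, the derivative of $\vol_X$ at a big class
$\xi$ in the direction $H$ is $N\langle\xi^{N-1}\rangle\cdot H$, and this
positive intersection number does not decrease when an ample class is added to
$\xi$. The volume is continuous and vanishes outside the big cone. Hence
$\vol_X$, and with it $v$, is convex along every line of direction $H$. In
particular $v$ is continuous along such lines. For $\xi'$ near $\xi$ we have
$v(\xi-\varepsilon H)\leq v(\xi')\leq v(\xi+\varepsilon H)$, so $v$ is
continuous on $L_\R$.

The space $L_\R$ is the direct sum of the $W$-fixed subspace and the planes
$\R\alpha_{2k-1}+\R\alpha_{2k}$. The element $g_k=s_{2k-1}s_{2k}$ has the
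eigenvalues $\mu^{\pm1}$ on the $k$-th plane, where $\mu=(7+3\sqrt5)/2$, and it
is trivial on the other summands. Choosing the $A_k$ generally, we have
\[
H=\xi_0+\sum_{k=1}^{n/2}(\eta_k^++\eta_k^-),\qquad
g_k(\eta_k^\pm)=\mu^{\pm1}\eta_k^\pm\neq0,
\]
with $\xi_0$ fixed by $W$. Since
$\eta_k^\pm=\lim_{r\to\infty}\mu^{-r}g_k^{\pm r}(H)$, invariance and continuity
show that $v$ is convex in each direction $\eta_k^\pm$. So the function
\[
\Psi(t)=v\Bigl(\xi_0+\sum_k(t_k^+\eta_k^++t_k^-\eta_k^-)\Bigr)
\]
is convex in each of its $n$ variables.

We claim that $\Psi(t)=0$ whenever some $t_k^\pm$ vanishes. Otherwise, applying
$g_k^{\pm r}$ and letting $r\to\infty$, we find a class $\xi$ fixed by $g_k$ with
$v(\xi)>0$. For small $\varepsilon>0$ and all $r$ we then have
$v(\xi-\varepsilon g_k^r(H))=v(\xi-\varepsilon H)>0$. Each class
$\xi-\varepsilon g_k^r(H)$ is thus big on some member, and so
$\varepsilon\deg g_k^r\leq\xi\cdot H^{N-1}$. This contradicts $\mu>1$.

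By convexity and the claim, multiplying one variable by $s\geq1$ multiplies
$\Psi$ by at least $s$. Hence $\Psi(s,\ldots,s)\geq s^nH^N$ for $s\geq1$.
The left-hand side is $O(s^N)$, and therefore $N\geq n$.
\qed

\begin{remark}\rm
In Corollary~\ref{cor:main}~(i) one cannot replace $n+1$ by $n$, even for
connected diagrams with $n\geq2$. On a complex rational surface, $L$ is
unimodular and the $s_i$ are isometries. Then $\check\alpha_i$ is represented by
the vector $-2\alpha_i/\alpha_i^2\in L$, whose square $4/\alpha_i^2$ is an
integer. So $c_{12}/c_{21}=\alpha_2^2/\alpha_1^2$ is a power of $2$, which
excludes $G_2$. For $n\geq3$, the least dimension in which all matrices of size
$n$ are realized on smooth {\it complex} rational varieties is $n$ or $n+1$;
we have not decided which.
\end{remark}

\end{document}
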